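# The law of the diagonally loaded MVDR filter: exact density and a dimension-free approximation of its SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubio, Mestre and Hachem proved that the SNR of the diagonally loaded MVDR filter is asymptotically normal when the loading is fixed, the covariance spectra are bounded above and below, and the dimension is proportional to the sample size. We remove these three hypotheses. We compute the exact finite-sample joint density of the filter and its training output. From it we obtain a total variation approximation of the whole filter, and an approximation of the SNR by an explicit Gaussian quadratic polynomial. For complex data the error has the optimal order $n^{-1/2}$, where $n$ is an effective sample size. Within the range of this approximation, we give a necessary and sufficient condition for asymptotic normality.

## 1. Introduction

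Let $\mathbb K=\mathbb C$ and $d=2$, or $\mathbb K=\mathbb R$ and $d=1$. A standard Gaussian vector over $\mathbb K$ has density $\varphi(x)\propto e^{-d\|x\|^2/2}$. Let $X$ be an $M\times N$ standard Gaussian matrix, $M\ge2$. Let $R,T$ be positive definite and let $s\ne0$. Define

$$\hat R=\tfrac1N R^{1/2}XTX^*R^{1/2}+\alpha I,\qquad \hat w=\frac{\hat R^{-1}s}{s^*\hat R^{-1}s},\qquad \rho=\frac1{\lambda\,\hat w^*R\hat w},\qquad \lambda=s^*R^{-1}s .$$

We assume that $\alpha>0$, or that $\alpha=0$ and $N\ge M$.

Under supervised training the output SNR is $\lambda\rho$. Under unsupervised training, where $R=R_0+ss^*$ and $\lambda<1$, it is $\lambda\rho/(1-\lambda\rho)$. Both are increasing functions of $\rho$, so an approximation of $\rho$ in Kolmogorov distance $d_K$ covers both cases.

### Previous results

- For complex data with $\alpha=0$ and $T=I$, Reed, Mallett and Brennan [1] proved that $\rho\sim\mathrm{Beta}(N-M+2,M-1)$. For loaded filters with strong low-rank interference, approximate Beta laws go back to Cheremisin [2]. See [3] for a survey.
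- The best result I know for general $R,T$ is that of Rubio, Mestre and Hachem [4]. They prove a CLT, without a rate, under the following hypothesis.

  **(H)** $\mathbb K=\mathbb C$, $\alpha>0$ is fixed, $M\asymp N$, and the spectra of $R,T$ stay in a compact subset of $(0,\infty)$.

  They describe the finite-sample distribution as an unsolved problem.
- CLTs for related eigenvector statistics allow non-Gaussian data, but concern proportional dimensions [5, 6, 7].
- For the closely related ridge regression problem, Cheng and Montanari [8] give dimension-free deterministic approximations of the risk. Han and Xu [9] describe the estimator to first order by a Gaussian sequence model. Neither gives the law of the fluctuations of the risk. The recent CLTs in [10, 11] concern linear functionals of the estimator.

### What is new

1. The exact joint density of the filter and its training output, for all parameter values (Theorem 4).
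2. A total variation approximation of the whole filter (Theorem 5).
3. A non-asymptotic approximation of the law of $\rho$, with no assumption on $M/N$, the spectra, or the size of $\alpha$ (Theorem 1). Its error is controlled by the effective sample size and the predicted value of $\rho$ alone.
4. A necessary and sufficient condition for the CLT whenever that error bound tends to zero (Theorem 2). Non-Gaussian limits do occur, even when $M=N$ (Section 6).
5. Under (H), both CLTs of [4] with rate $N^{-1/2}$ (Corollary 3).

As in [4], the data are Gaussian. I do not optimise the exponent of the stability parameter $\Delta$ defined below.

## 2. Results

### 2.1 Parameters

Put $m=M-1$ and $u=R^{-1/2}s/\sqrt\lambda$. Let $V$ be an $M\times m$ isometry onto $u^\perp$, and write $\sqrt\lambda R^{1/2}\hat w=u+Vv$. This vector minimises $w^*(XTX^*+N\alpha R^{-1})w$ subject to $u^*w=1$. Hence

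$$\rho=\frac1{1+\|v\|^2},\qquad Dv+h+Gp=0,\qquad T^{-1}p=G^*v+x. \tag{1}$$

Here $D=N\alpha V^*R^{-1}V$ and $h=N\alpha V^*R^{-1}u$, while $G=V^*X$ and $x=X^*u$ are independent standard Gaussians. The last equation defines $p$, the weighted training output.

Ridge regression also has the form (1). For design covariance $\Sigma$, coefficient vector $b_0$, unit Gaussian noise and penalty $\mu$, take $T=I$, $D=\mu\Sigma^{-1}$ and $h=\mu\Sigma^{-1/2}b_0$. Then $1/\rho$ is the realised prediction error, and our four theorems apply.

Let $\kappa,\delta>0$ solve

$$\delta=\operatorname{tr}E,\quad \kappa=\operatorname{tr}F,\qquad E=(D+\kappa I)^{-1},\quad F=(T^{-1}+\delta I)^{-1}.$$

The solution exists and is unique. Indeed, with $\kappa=\operatorname{tr}F$, the product $\delta\kappa$ increases strictly from $0$ to $N$ as $\delta$ grows. Meanwhile $\operatorname{tr}(\kappa E)$ is positive, nonincreasing, and tends to $\dim\ker D<N$.

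Multiplying $(T,D,h)$ by $a>0$ leaves $v$ unchanged and replaces $(E,F)$ by $(E/a,aF)$. **We rescale so that $\operatorname{tr}F^2=1$.** Define

$$n=\|F\|^{-2},\qquad \varepsilon=n^{-1/2},\qquad \nu=\operatorname{tr}E^2,\qquad \Delta=1-\nu,$$

$$\beta=Eh,\qquad \tau=\sqrt{1+\|\beta\|^2},\qquad c=\beta/\tau,\qquad \bar\rho=\Delta/\tau^2,$$

$$S=(I-cc^*)^{1/2}=I-\tfrac{\tau}{1+\tau}cc^* .$$

Since $1=\operatorname{tr}F^2\le\kappa\|F\|$, we have

$$\kappa\|E\|\le1,\qquad \|E\|\le\|F\|=\varepsilon,\qquad \nu\le\delta\|F\|<1,\qquad \nu\le m/n. \tag{2}$$

Also $F/\|F\|\succeq T/\|T\|$, so $n\ge\operatorname{tr}T^2/\|T\|^2$. If $T=I$, then $n=N$.

### 2.2 The SNR

Let $g_0\in\mathbb K^m$ and $\xi_0\in\mathbb K^N$ be independent standard Gaussians. For a polynomial $P$ in $E$, write $[P]=g_0^*Pg_0-\operatorname{tr}P$. For a polynomial in $F$, use $\xi_0$ instead. Put

$$e_*=\frac{\operatorname{tr}E^3}{\nu},\quad f_*=\operatorname{tr}F^3,\quad \chi=c^*Ec,\quad \mu_1=e_*-\nu f_*,\quad \mu_2=2\Delta\chi+\nu(e_*-f_*),$$

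$$W=-[E^2-e_*E]-\nu[F^2-f_*F]+2\sqrt\Delta\,\Re(c^*ESg_0)-\frac{\mu_1}{\sqrt\Delta}[E]+\frac{\mu_2}{\sqrt\Delta}[F]. \tag{3}$$

The five terms are uncorrelated, so $\sigma^2=\operatorname{Var}W$ satisfies

$$\tfrac d2\sigma^2=\|E^2-e_*E\|_F^2+\nu^2\|F^2-f_*F\|_F^2+2\Delta\|SEc\|^2+\frac{\nu\mu_1^2+\mu_2^2}{\Delta}. \tag{4}$$

Lemma 8 shows that $\sigma>0$. Set $\tau_*=1$ if $m\le n$, and $\tau_*=\tau$ otherwise. Throughout, $C$ denotes a sufficiently large absolute constant.

**Theorem 1.** For all parameter values,

$$d_K\big(\rho,\ \bar\rho+W/\tau^2\big)\le\mathcal B:=C\Delta^{-C}\big(\tau_*/\sqrt n\big)^{d/2}.$$

**Theorem 2.** Let $\eta=\max(\|E\|^2,\nu\|F\|^2)/\sigma$. Then

$$d_K\big(\tau^2(\rho-\bar\rho)/\sigma,\ \mathcal N(0,1)\big)\le\mathcal B+C\eta .$$

Along any sequence with $\mathcal B\to0$, some affine normalisation of $\rho$ converges to $\mathcal N(0,1)$ if and only if $\eta\to0$.

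**Corollary 3.** Let $\mathbb K=\mathbb C$ and $a>0$.

(a) If $M-1\le(1-a)n$, then $\mathcal B\le C_an^{-1/2}$, for every $R$, $s$ and $\alpha$.

(b) If $\bar\rho\ge a$, then $\mathcal B\le C_an^{-1/2}$, with no restriction on $M$.

(c) Under (H), let $\psi(\rho)$ be the supervised or the unsupervised SNR. Then

$$d_K\left(\frac{\psi(\rho)-\psi(\bar\rho)}{\psi'(\bar\rho)\,\sigma/\tau^2},\ \mathcal N(0,1)\right)=O(N^{-1/2}).$$

By the convergence of types theorem, the normalisation in (c) is asymptotically equivalent to that of [4].

### 2.3 The filter

For $(v,p)\in\mathbb K^m\times\mathbb K^N$ with $p\ne0$, define

$$r=\|p\|,\quad q=\sqrt{1+\|v\|^2},\quad \hat p=\frac pr,\quad \omega=\frac vq,\quad g=\frac{E^{-1}(v+\beta)}r,\quad \xi=\frac{F^{-1}p}q,$$

$$\theta=\|F\xi\|=\frac rq,\quad A=g^*Eg-\delta,\quad B=\xi^*F\xi-\kappa,\quad b=\frac B\theta,\quad z=qb+rA-g^*\beta,$$

$$G_0=\omega\xi^*-g\hat p^*-b\,\omega\hat p^*.$$

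Let $Z$ be a $d\times d$ standard **complex** Gaussian matrix, and let $\Lambda=\operatorname{diag}(E,F)$. Put $\mathcal Z=\operatorname{diag}(E\otimes Z,F\otimes Z^*)$ and

$$K(Z)=(\Lambda^{1/2}\otimes I)\begin{pmatrix}-\omega\omega^*\otimes(\kappa I+Z)&G_0\otimes I\\-G_0^*\otimes I&-\hat p\hat p^*\otimes(\delta I+Z^*)\end{pmatrix}(\Lambda^{1/2}\otimes I),$$

$$\mathcal J=\mathbb E_Z\big[e^{-\operatorname{tr}\mathcal Z}\det(I+\mathcal Z+K(Z))\big].$$

This integral involves at most four complex variables, whatever $M$ and $N$ are.

**Theorem 4.** The solution $(v,p)$ of (1) has density

$$\frac{\varphi(g)\varphi(\xi)}{(r^mq^{N-1}\det E\det F)^d}\;e^{\frac d2(b^2-|z|^2)}\,\mathcal J .$$

The map $(v,p)\mapsto(g,\xi)$ can be inverted on $\Omega=\{(g,\xi):\xi\neq0,\ \theta\|Eg\|<1\}$. On this set define

$$\ell=\theta\,\Re(c^*Eg),\qquad y=\ell+\sqrt{\ell^2+1-\theta^2\|Eg\|^2},\qquad \Phi(g,\xi)=\frac{\theta A+b}{y}.$$

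Thus $y$ is the unique positive root of

$$y^2=1-\theta^2\|Eg\|^2+2\ell y. \tag{5}$$

The identity $q^2=1+\|q\theta Eg-\beta\|^2$ says exactly that $\tau/q$ solves (5). So each point of $\Omega$ has a unique preimage, given by

$$q=\tau/y,\qquad p=qF\xi,\qquad v=\tau\theta Eg/y-\beta. \tag{6}$$

At that preimage, $\rho=y^2/\tau^2$, $\omega=\theta Eg-yc$ and $z=\tau(\Phi-g^*c)$.

We now construct an approximation of $v$ from $(g_0,\xi_0)$. Put $A_0=[E]$, $B_0=[F]$ and

$$t_1=\frac1{2\sqrt\Delta}\Big(\frac{A_0}{1+\sqrt\Delta}-B_0\Big),\qquad t_2=\frac12\Big(\frac{B_0-A_0}{\sqrt\Delta}-B_0\Big),$$

$$g_1=(I+t_1E)g_0,\qquad \xi=(I+t_2F)\xi_0,\qquad g=Sg_1+\phi c. \tag{7}$$

Here $\phi\in[B_0-1,B_0+1]$ solves the scalar equation $\phi=\Phi(Sg_1+\phi c,\xi)$. If there is exactly one solution, define $v^\circ$ by (6). Otherwise put $v^\circ=0$.

**Theorem 5.** For all parameter values, $d_{TV}(v,v^\circ)\le C\Delta^{-C}n^{-1/2}$.

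**Sources of the method.** The coordinates $(g,\xi)$ are suggested by the two Gaussian vectors in Gordon's min–max comparison [12], although no comparison inequality is used. The Kac–Rice formula was applied to random least squares in [13]. Identity (8) below is a known type of duality for characteristic polynomials; compare [14].

## 3. Proof of Theorem 4

We use the Kac–Rice formula [15, Theorem 6.2]. Let $\mathcal F$ be a $C^1$ Gaussian field from an open subset of $\mathbb R^k$ to $\mathbb R^k$. Suppose each $\mathcal F(t)$ is nondegenerate and that almost surely no zero is singular. Then the expected number of zeros in a Borel set is the integral over that set of

$$p_{\mathcal F(t)}(0)\,\mathbb E\big[|\det\mathcal F'(t)|\ \big|\ \mathcal F(t)=0\big].$$

Apply this on $\{p\neq0\}$ to $\mathcal F(v,p)=(Dv+h+Gp,\ T^{-1}p-G^*v-x)$. Its derivative is

$$H=\begin{pmatrix}D&G\\-G^*&T^{-1}\end{pmatrix},\qquad \det H=\frac{\det(D+GTG^*)}{\det T}\geq0,$$

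and its real Jacobian is $(\det H)^d$. Almost surely $\det H>0$, so there is exactly one zero.

That zero has $p\ne0$ almost surely. Indeed, $p=0$ forces $x=G^*D^{-1}h$ when $\alpha>0$. When $\alpha=0$, it forces $x$ into the range of $G^*$, which has dimension $m<N$. The Kac–Rice integrand is therefore the density of $(v,p)$.

**The Gaussian factor.** Fix $(v,p)$ and put $\Pi=I-\hat p\hat p^*$. The variables

$$N_1=G\hat p,\qquad N_2=\hat p^*x,\qquad N_3=\Pi(G^*v+x)/q$$

are independent standard Gaussians in $\mathbb K^m$, $\mathbb K$ and $p^\perp$. The triangular map $(N_1,N_2,N_3)\mapsto\mathcal F$ has real Jacobian of modulus $(r^mq^{N-1})^d$.

By definition, $\hat p^*\xi=b+\kappa q/r$ and $z=qb+g^*v-\delta r$. It follows that $\mathcal F=0$ is equivalent to

$$N_1=\kappa v/r-g,\qquad N_2=z+\kappa/r,\qquad N_3=\Pi\xi .$$

The sum of the squared norms of these values is

$$\|g-\kappa v/r\|^2+|z+\kappa/r|^2+\|\xi\|^2-(b+\kappa q/r)^2=\|g\|^2+\|\xi\|^2+|z|^2-b^2-2\kappa\delta .$$

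Hence

$$p_{\mathcal F}(0)=(r^mq^{N-1})^{-d}\varphi(g)\varphi(\xi)\,e^{\frac d2(b^2-|z|^2)}e^{d\kappa\delta}.$$

**The determinant.** By Gaussian regression, the conditional mean of $G$ is

$$(\kappa v/r-g)\hat p^*+\omega(\Pi\xi)^*=G_0.$$

Conditionally, $G-G_0$ has the law of $\Gamma=P^{1/2}\tilde G\Pi$, where $P=I-\omega\omega^*$ and $\tilde G$ is standard Gaussian. We claim that

$$\mathbb E[(\det H)^d\mid\mathcal F=0]=\mathbb E_Z\det\begin{pmatrix}D\otimes I+P\otimes Z&G_0\otimes I\\-G_0^*\otimes I&T^{-1}\otimes I+\Pi\otimes Z^*\end{pmatrix}. \tag{8}$$

To prove this, write $(\det H)^d$ as the Berezin integral of $\exp\sum_{j=1}^d\bar\Psi_jH\Psi_j$, where $\Psi_j=(\psi_j,\vartheta_j)$ are Grassmann vectors. The random part of the exponent is $\sum_j(\bar\psi_j\Gamma\vartheta_j-\bar\vartheta_j\Gamma^*\psi_j)$. By Wick's formula, its exponential has expectation

$$\exp\sum_{j,k}(\bar\psi_jP\psi_k)(\bar\vartheta_k\Pi\vartheta_j)=\mathbb E_Z\exp\sum_{j,k}\big(Z_{jk}\,\bar\psi_jP\psi_k+\overline{Z_{jk}}\,\bar\vartheta_k\Pi\vartheta_j\big).$$

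In the real case the additional pairings vanish, because $d=1$ and $\psi^TP\psi=\bar\psi P\bar\psi^T=0$ for symmetric $P$. Integrating the Grassmann variables gives (8).

Finally, every polynomial $Q$ satisfies

$$\mathbb E\,Q(Z,Z^*)=e^{-d\kappa\delta}\,\mathbb E\big[e^{-\delta\operatorname{tr}Z-\kappa\operatorname{tr}Z^*}Q(\kappa I+Z,\delta I+Z^*)\big].$$

For complex $\kappa$ and $\delta=\bar\kappa$, this is a translation of $Z$. The right side is entire in $(\kappa,\delta)$, so the identity holds for all values.

Apply it to (8), factor out $\Lambda^{-1}\otimes I$, and use $\operatorname{tr}\mathcal Z=\delta\operatorname{tr}Z+\kappa\operatorname{tr}Z^*$. The result is $e^{-d\kappa\delta}(\det E\det F)^{-d}\mathcal J$. Multiplying by $p_{\mathcal F}(0)$ proves the theorem. ∎

We will use the density in the coordinates $(g,\xi)$. By a Schur complement, the real Jacobian of $(v,p)\mapsto(g,\xi)$ is

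$$(r^mq^N\det E\det F)^{-d}\big(1-\Re\, v^*(v+\beta)/q^2\big).$$

On $\Omega$, the last factor equals $1-\theta\,\Re(\omega^*Eg)=y(y-\ell)>0$. So the true $(g,\xi)$ has on $\Omega$ the density

$$\mathsf p(g,\xi)=\varphi(g)\varphi(\xi)\,\frac{(\tau/y)^d}{y(y-\ell)}\,e^{\frac d2(b^2-|z|^2)}\,\mathcal J. \tag{9}$$

## 4. Proof of Theorem 5

We show that (7) transports the Gaussian density almost exactly to (9) on a set of nearly full Gaussian measure. Both laws have total mass one, so no estimate outside that set is needed.

### Conventions

Consider the variables $[E^j]$ and $[F^j]$ for $1\le j\le4$, and the real and imaginary parts of $c^*E^jg_0$ for $0\le j\le3$. Discard those that vanish identically and scale the rest to variance one. Call them $L_i$, and put $L=1+\max_i|L_i|$. Diagonalisation gives $\mathbb Ee^{\pm L_i/4}\le C$, so $L$ has uniform exponential tails.

In this section and in the proof of Theorem 1, $O(a)$ denotes a quantity bounded by $C(L/\Delta)^Ca$. We work on the open set $\mathcal G=\{L<\varepsilon^{-c_0}\}$ and assume

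$$\varepsilon\le\varepsilon_0,\qquad \Delta\ge\varepsilon^{c_0}. \tag{10}$$

The absolute constants $c_0,\varepsilon_0>0$ are chosen last. They are taken so small that each of the finitely many $O(\varepsilon)$ terms below is at most $\sqrt\varepsilon$. If (10) fails, Theorems 1 and 5 are trivial for large $C$. Note that $\mathbb P(\mathcal G^c)\le C\varepsilon$.

Define

$$\varsigma^2=\operatorname{tr}E^4+\nu^2\operatorname{tr}F^4+\|Ec\|^2\le3\varepsilon^2.$$

By Cauchy–Schwarz, each of $\sqrt\nu e_*$, $\nu f_*$ and $\chi$ is at most $\varsigma$. Also put

$$\binom{A_1}{B_1}=\binom{A_0+2\nu t_1}{B_0+2t_2}=\mathcal M\binom{A_0}{B_0},\qquad \mathcal M=\frac1{\sqrt\Delta}\begin{pmatrix}1&-\nu\\-1&1\end{pmatrix}.$$

Direct calculation gives

$$\det\mathcal M=1,\qquad A_1+B_1=\sqrt\Delta B_0,\qquad A_1^2-\nu B_1^2=A_0^2-\nu B_0^2. \tag{11}$$

### Step 1: the construction is well defined

For now let $\phi$ be any point of $[B_0-1,B_0+1]$. Then $g=g_0+t_1Eg_0+\zeta c$, where $\zeta=\phi-\frac\tau{1+\tau}c^*g_1$. The numbers $t_1,t_2,\zeta$ are $O(1)$.

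Expand the quadratic forms, using $[E^j]=O(\|E^j\|_F)$, $[F^j]=O(\|F^j\|_F)$, $c^*E^jg_0=O(\|E^jc\|)$ and (2). This gives

$$\begin{aligned}
A&=A_1+O(\varepsilon),\qquad B=B_1+O(\varepsilon),\\
\|Eg\|^2&=\nu+[E^2]+2\nu e_*t_1+O(\varepsilon\varsigma)=\nu+O(\varsigma),\\
\theta^2&=1+[F^2]+2f_*t_2+O(\varepsilon\|F^2\|_F)=1+O(\varepsilon),\\
c^*Eg&=c^*ESg_0+\chi\phi+O(\varepsilon\varsigma)=O(\varsigma).
\end{aligned} \tag{12}$$

Thus $(g,\xi)\in\Omega$. Using (11) as well,

$$y=\sqrt\Delta+O(\varepsilon),\quad b=B_1+O(\varepsilon),\quad \Phi=B_0+O(\varepsilon),\quad \omega^*Eg=\nu+O(\varepsilon). \tag{13}$$

Let $\partial_c$ denote the real derivative in $g$ along $c$. The derivatives

$$\partial_cA=2\Re(c^*Eg),\qquad \partial_c\|Eg\|^2=2\Re(c^*E^2g),\qquad \partial_c\ell=\theta\chi$$

are all $O(\varepsilon)$. Hence $\partial_c\Phi=O(\varepsilon)$, and $\phi\mapsto\Phi(Sg_1+\phi c,\xi)$ is a contraction of the interval into its interior.

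Its unique fixed point is $\phi=B_0+O(\varepsilon)$. By the implicit function theorem, (7) defines a $C^1$ map $\Theta:\mathcal G\to\Omega$.

### Step 2: injectivity and Jacobian

First consider $(g_0,\xi_0)\mapsto(g_1,\xi)$, and fix a point $(g_1,\xi)$ of its image. Regard $t_1,t_2$ as linear functions of a variable $a\in\mathbb R^2$ that replaces $(A_0,B_0)$. On the square $\|a\|_\infty\le2\varepsilon^{-c_0}$, define

$$\mathcal H(a)=\big(g_1^*E(I+t_1(a)E)^{-2}g_1-\delta,\ \ \xi^*F(I+t_2(a)F)^{-2}\xi-\kappa\big).$$

A preimage in $\mathcal G$ is determined by its value $a=(A_0,B_0)$, which lies in the square and solves $a=\mathcal H(a)$. Since $\|Eg_1\|^2=\nu+O(\varepsilon)$ and $\|F\xi\|^2=1+O(\varepsilon)$, differentiation gives

$$I-\mathcal H'(a)=\mathcal M+O\big(\varepsilon(1+\|a\|)\big).$$

As $\|\mathcal M^{-1}\|\le2\Delta^{-1/2}$, the map $a\mapsto a-\mathcal H(a)$ is injective on the square. So the preimage is unique.

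The derivative of $(g_0,\xi_0)\mapsto(g_1,\xi)$ is $\operatorname{diag}(I+t_1E,I+t_2F)$ plus a term of real rank at most two. By the matrix determinant lemma, its determinant is

$$[\det(I+t_1E)\det(I+t_2F)]^d\,\det\big(I-\mathcal H'(A_0,B_0)\big).$$

Next, $g_1$ is recovered from $(g,\xi)$ as $g_1=S^{-1}(g-\Phi(g,\xi)c)$. This recovery map has real Jacobian $\tau^d(1-\partial_c\Phi)$. Therefore $\Theta$ is injective, and

$$\det\Theta'=\tau^{-d}[\det(I+t_1E)\det(I+t_2F)]^d\,(1+O(\varepsilon)). \tag{14}$$

### Step 3: the expected determinant

We need a variant of Carleman's determinant inequality.

**Lemma 6.** If $P,K$ are square matrices and $\operatorname{rank}K\le8$, then

$$|e^{-\operatorname{tr}P}\det(I+P+K)|\le(1+2\|K\|)^8e^{\|P\|_F^2/2}.$$

*Proof.* By continuity, assume $I+P$ is invertible, with singular values $s_1\le s_2\le\cdots$. Weyl's inequality for $(I+P)^{-1}K$ gives

$$|\det(I+P+K)|\le\prod_{j\le8}(s_j+\|K\|)\prod_{j>8}s_j.$$

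Now use $s_j\le e^{(s_j^2-1)/2}$, $1\le2e^{(s_j^2-1)/2}$ and $\sum_j(s_j^2-1)=2\Re\operatorname{tr}P+\|P\|_F^2$. ∎

**Lemma 7.** At the points of $\Theta(\mathcal G)$, we have $\mathcal J=\Delta^{1+d/2}+O(\varepsilon)$.

*Proof.* Write $K(0)=K_0\otimes I$. By (2), the diagonal blocks of $K_0$ have norm at most one. The three terms of $E^{1/2}G_0F^{1/2}$ have squared norms at most $\|E\|(\kappa+B)$, $(\delta+A)\|F\|$ and $b^2\varepsilon^2$. Thus $\|K_0\|=O(1)$. Moreover,

$$\operatorname{rank}K(Z)\le8,\quad \|K(Z)-K(0)\|\le\varepsilon\|Z\|,\quad \|\mathcal Z\|\le\varepsilon\|Z\|,\quad \|\mathcal Z\|_F^2=(2-\Delta)\|Z\|_F^2.$$

We claim that, for all $Z$,

$$e^{-\operatorname{tr}\mathcal Z}\det(I+\mathcal Z+K(Z))=\det(I+K_0)^de^{-\operatorname{tr}\mathcal Z^2/2}+O\big(\varepsilon(1+\|Z\|)^Ce^{(1-\Delta/2)\|Z\|_F^2}\big). \tag{15}$$

If $\varepsilon\|Z\|>1/2$, bound the two terms separately by Lemma 6 and use $1\le2\varepsilon\|Z\|$.

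If $\varepsilon\|Z\|\le1/2$, factor out $\det(I+\mathcal Z)$. Since the ranks are bounded,

$$\det(I+(I+\mathcal Z)^{-1}K(Z))=\det(I+K_0)^d+O(\varepsilon\|Z\|).$$

The logarithmic series gives

$$|\log\det(I+\mathcal Z)-\operatorname{tr}\mathcal Z+\operatorname{tr}\mathcal Z^2/2|\le\|\mathcal Z\|\|\mathcal Z\|_F^2.$$

Now use $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$ and Lemma 6 with $K=0$. This proves (15).

The density of $Z$ is proportional to $e^{-\|Z\|_F^2}$, so the error in (15) has expectation $O(\varepsilon)$. For independent standard complex Gaussians $z_1,z_2$, power series give

$$\mathbb Ee^{-(\nu z_1^2+\bar z_1^2)/2}=\Delta^{-1/2},\qquad \mathbb Ee^{-\nu z_1z_2-\bar z_1\bar z_2}=\Delta^{-1}.$$

Hence $\mathbb Ee^{-\operatorname{tr}\mathcal Z^2/2}=\Delta^{-d^2/2}$.

It remains to compute $\det(I+K_0)$. Let $U$ have columns $(\omega,0),(0,\hat p),(g,0),(0,\xi)$. Then $K_0=\Lambda^{1/2}U\Xi U^*\Lambda^{1/2}$, where

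$$\Xi=\begin{pmatrix}-\kappa&-b&0&1\\b&-\delta&1&0\\0&-1&0&0\\-1&0&0&0\end{pmatrix},\qquad 
\Xi^{-1}+U^*\Lambda U=\begin{pmatrix}\omega^*E\omega&0&\omega^*Eg&-1\\0&\hat p^*F\hat p&-1&\theta\\g^*E\omega&1&A&b\\1&\theta&-b&B\end{pmatrix}.$$

Since $\det\Xi=1$, the second matrix has determinant $\det(I+K_0)$. Its entries are $O(1)$, and its upper left $2\times2$ block is $O(\varepsilon)$. By (12) and (13),

$$\det(I+K_0)=|1-\theta\,\omega^*Eg|^2+O(\varepsilon)=\Delta^2+O(\varepsilon).$$

Finally, $2d-d^2/2=1+d/2$ for $d=1,2$. ∎

### Step 4: comparison of densities

Since $Sc=c/\tau$ and $\Phi=\phi$, we have $z=\phi/\tau-g_1^*c$. Expanding the squares gives the exact identity

$$\|g\|^2+|z|^2=\|g_1\|^2+\phi^2.$$

Combine this with (9), (13), (14) and Lemma 7. The powers of $\tau$ and $\Delta$ cancel, leaving

$$\mathcal R:=\frac{\mathsf p(\Theta(g_0,\xi_0))\det\Theta'}{\varphi(g_0)\varphi(\xi_0)}=(1+O(\varepsilon))\,e^{d\mathcal E/2},$$

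where

$$\mathcal E=b^2-\phi^2-\|g_1\|^2+\|g_0\|^2-\|\xi\|^2+\|\xi_0\|^2+2\log\det(I+t_1E)+2\log\det(I+t_2F).$$

We have

$$\|g_1\|^2-\|g_0\|^2=2t_1(A_0+\delta)+\nu t_1^2+O(\varepsilon),\qquad 2\log\det(I+t_1E)=2t_1\delta-\nu t_1^2+O(\varepsilon),$$

and the analogous formulas for $\xi$. Therefore

$$\begin{aligned}\mathcal E&=B_1^2-B_0^2-2t_1(A_0+\nu t_1)-2t_2(B_0+t_2)+O(\varepsilon)\\&=\frac{B_1^2-B_0^2}2-\frac{A_1^2-A_0^2}{2\nu}+O(\varepsilon).\end{aligned}$$

By (11), $\mathcal E=O(\varepsilon)$. So $\mathcal R=1+O(\varepsilon)$ on $\mathcal G$.

Push forward under $\Theta$ the measure with density $1_{\mathcal G}\min(1,\mathcal R)\varphi(g_0)\varphi(\xi_0)$. By injectivity and change of variables, the result is dominated by the law of the true $(g,\xi)$. Its mass is at least

$$1-\mathbb P(\mathcal G^c)-C\Delta^{-C}\varepsilon\,\mathbb EL^C.$$

Hence there is a coupling in which

$$\mathbb P\big((g_0,\xi_0)\in\mathcal G\ \text{ and the true }(g,\xi)=\Theta(g_0,\xi_0)\big)\ge1-C\Delta^{-C}\varepsilon. \tag{16}$$

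On this event $v=v^\circ$, by (6). ∎

## 5. Proofs of the SNR results

### Two lemmas on $W$

Write $a\lesssim a'$ for $a\le C\Delta^{-C}a'$.

**Lemma 8.** $\sigma\lesssim\varsigma\lesssim\tau_*\sigma$.

*Proof.* We have

$$\varsigma^2=\|E^2-e_*E\|_F^2+\nu^2\|F^2-f_*F\|_F^2+\|SEc\|^2+\nu e_*^2+\nu^2f_*^2+\chi^2.$$

Comparison with (4) gives $\sigma\lesssim\varsigma$. For the other direction, note that

$$\sqrt\nu e_*\le\sqrt\nu|\mu_1|+\nu f_*,\qquad \Delta(2\chi-\nu f_*)=\mu_2-\nu\mu_1 .$$

These imply $\varsigma\lesssim\sigma+\min(\chi,\nu f_*)$. In all cases, $\chi\le\|Ec\|\le\tau\|SEc\|\lesssim\tau\sigma$.

If $m\le n$, the power mean inequality gives $e_*\ge\sqrt{\nu/m}\ge\sqrt\nu f_*$. Then $\mu_1\ge(1-\sqrt\nu)e_*\ge\Delta e_*/2$, and so $\nu f_*\le\sqrt\nu e_*\lesssim\sigma$. ∎

**Lemma 9.** For every $k\geq 0$ and $a>0$,

$$\sup_t\mathbb P(|W-t|\le a\sigma L^k)\le C_ka^{d/2}.$$

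*Proof.* Let $Q=x^*Px+2\Re(w^*x)+\text{const}$, with $x$ standard Gaussian and $P$ Hermitian. If $Q$ is nonconstant, then

$$\sup_t\mathbb P\big(|Q-t|\le a\sqrt{\operatorname{Var}Q}\big)\le Ca^{d/2}. \tag{17}$$

For $d=1$, this is the Carbery–Wright inequality for polynomials of degree two [16].

For $d=2$, diagonalise $P$. Then $Q$ is a sum of independent terms, each normal or a multiple of $|x_i+w_i'|^2$. The latter variable has density $e^{-t-|w_i'|^2}I_0(2|w_i'|\sqrt t)$ on $t>0$. This is log-concave, because $I_0(2\sqrt t)=\prod_l(1+4t/j_l^2)$, where $j_l$ are the positive zeros of the Bessel function $J_0$. Convolution preserves log-concavity, and a log-concave density of variance one is at most one [17, Lemma 5.5]. This proves (17).

Now tilt the law of $(g_0,\xi_0)$ by $e^{\pm L_i/4}$. The tilted law is that of $\mu+\Sigma^{1/2}x$, where $\|\mu\|\le1$ and $\Sigma$ is Hermitian with $\frac12I\preceq\Sigma\preceq2I$. If $W$ has coefficients $P,w$, its variance under this law is

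$$\tfrac2d\big(\|\Sigma^{1/2}P\Sigma^{1/2}\|_F^2+2\|\Sigma^{1/2}(w+P\mu)\|^2\big)\ge\sigma^2/C.$$

Apply (17) under the tilted laws, and use $1_{\{\pm L_i\ge j\}}\le e^{-j/4}e^{\pm L_i/4}$. This gives

$$\mathbb P\big(|W-t|\le a\sigma,\ L\ge j+1\big)\le Ce^{-j/4}a^{d/2}.$$

Replace $a$ by $a(j+2)^k$ and sum over $j\ge0$. ∎

### Proof of Theorem 1

Work on the event in (16). Insert (12), (13) and $\phi=B_0+O(\varepsilon)$ into (5). Since $\tau^2\rho=y^2$,

$$\tau^2\rho-\Delta=-[E^2]-\nu[F^2]-2\nu(e_*t_1+f_*t_2)+2\sqrt\Delta\big(\Re(c^*ESg_0)+\chi B_0\big)+O(\varepsilon\varsigma). \tag{18}$$

The main term equals $W$, because $2\nu t_1=A_1-A_0$, $2t_2=B_1-B_0$ and

$$-e_*A_1-\nu f_*B_1+2\sqrt\Delta\chi B_0=(-\mu_1A_0+\mu_2B_0)/\sqrt\Delta.$$

By Lemma 8, the error in (18) is at most $a\sigma L^C$, with $a=C\Delta^{-C}\tau_*\varepsilon$. Consequently

$$d_K(\tau^2\rho-\Delta,W)\le C\Delta^{-C}\varepsilon+\sup_t\mathbb P(|W-t|\le a\sigma L^C).$$

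Lemma 9 completes the proof. ∎

### Proof of Theorem 2

We may assume $\tau_*\varepsilon\le1$. In real standard Gaussian coordinates, write $W=x^TPx-\operatorname{tr}P+w^Tx$.

By the expression for $W$ in (18), its quadratic part over $\mathbb K$ has matrix

$$\operatorname{diag}(-E^2+a_1E,\ -\nu F^2+a_2F),\qquad |a_1|+|a_2|\lesssim\varsigma.$$

This matrix has norm $d\|P\|$. By (2) and Lemma 8,

$$\big|d\|P\|/\sigma-\eta\big|\lesssim\tau_*\varepsilon. \tag{19}$$

Gaussian integration by parts gives $\mathbb E[Wf(W)]=\mathbb E[\Upsilon f'(W)]$, where $\Upsilon=(2Px+w)^T(Px+w)$. Its variance is

$$\operatorname{Var}\Upsilon=8\operatorname{tr}P^4+9\|Pw\|^2\le9\|P\|^2\sigma^2 .$$

Stein's bound $d_K(W/\sigma,\mathcal N(0,1))\le2\sqrt{\operatorname{Var}\Upsilon}/\sigma^2$ [18, Theorem 5.1.3], together with (19) and Theorem 1, gives the stated inequality. It also shows that $\eta\to0$ is sufficient.

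Conversely, suppose that $\mathcal B\to0$ and that an affine normalisation of $\rho$ tends to $\mathcal N(0,1)$. By Theorem 1, the same is true of $W$.

Each moment of $W/\sigma$ is uniformly bounded, so every subsequential limit has mean zero and variance one. By convergence of types, that limit is $\mathcal N(0,1)$. The fourth cumulant of $W/\sigma$ therefore tends to zero. This cumulant equals

$$48(\operatorname{tr}P^4+\|Pw\|^2)/\sigma^4\ge48\|P\|^4/\sigma^4.$$

Now (19) gives $\eta\to0$. ∎

### Proof of Corollary 3

In (a), $\tau_*=1$ and $\Delta\ge a$ by (2). In (b), $\Delta\ge a$ and $\tau^2\le1/a$.

For (c), start with the parameters before rescaling. We have $\delta\le\operatorname{tr}D^{-1}\le\operatorname{tr}R/(N\alpha)$, which is bounded. So the eigenvalues of $F$ are $\asymp1$, $\kappa\asymp N$, and the eigenvalues of $E$ are $\asymp1/N$. After rescaling, all eigenvalues of $E$ and $F$ are $\asymp N^{-1/2}$.

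The product $\delta\|T\|$ is invariant under rescaling, and (2) gives $\Delta\ge(1+\delta\|T\|)^{-1}$. Also $\|\beta\|\le\|D^{-1}\|\|h\|\le\|R\|\|R^{-1}\|$. Using Lemma 8, we obtain

$$n\asymp N,\qquad \Delta,\nu,\tau\asymp1,\qquad \sigma,\eta\asymp N^{-1/2}.$$

Theorem 2 now proves the supervised case.

In the unsupervised case, $1-\lambda\bar\rho\ge\nu$, so $\psi''/\psi'$ is uniformly bounded near $\bar\rho$. For $|t|\le N^{1/4}$, the standardised SNR is therefore at most $t$ exactly when $\tau^2(\rho-\bar\rho)/\sigma\le t+O(t^2N^{-1/2})$. This shift changes the normal distribution function by $O(N^{-1/2})$. Larger $|t|$ are covered by monotonicity. ∎

## 6. Sharpness and a non-Gaussian limit

In this section $\mathbb K=\mathbb C$ and $T=I$. We write $\Gamma_k$ for a Gamma variable with shape $k$ and scale one.

**The order $n^{-1/2}$ is attained.** Let $\alpha=0$. Then $E$ and $F$ are $N^{-1/2}$ times identity matrices, $\tau=1$, and $W$ has the law of $-\sqrt\Delta(\Gamma_m-m)/N$.

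Take $N=2m$, so that $\bar\rho=\Delta=\frac12$. By [1] and Stirling's formula,

$$\mathbb P(\rho\le\tfrac12)=\frac12-\frac12\binom{2m}m4^{-m}=\frac12-\frac{1+o(1)}{2\sqrt{\pi m}}.$$

The Edgeworth expansion of the Gamma law gives

$$\mathbb P(W\le0)=\frac12-\frac{1+o(1)}{3\sqrt{2\pi m}}.$$

So the errors in both Theorem 1 and Theorem 2 have exact order $n^{-1/2}$.

**Some dependence on $\Delta$ is necessary.** Let $\alpha=0$ and $N=M$, so that $\Delta=1/N$. By [1], $N\rho\Rightarrow\Gamma_2$, whereas $W/\sigma\Rightarrow\mathcal N(0,1)$.

**The CLT can fail in the classical regime of diagonal loading.** Let $M=N$ and $R=I+\gamma\Pi_k$, where $\Pi_k$ is an orthogonal projection of fixed rank $k\ge1$ with $\Pi_ks=0$. Choose $\alpha=aN^{1/4}$ with $a>0$, and let $\gamma/\alpha\to\infty$. The loading then lies between the noise level and the interference level. We claim that

$$N(\bar\rho-\rho)\ \Rightarrow\ \Gamma_k-k+\mathcal N(0,2a^{-4}), \tag{20}$$

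with independent summands.

Here $h=0$, so $\tau=1$ and $c=0$. Before rescaling,

$$N-\kappa=\kappa\delta\le k+N/\alpha=o(N).$$

After rescaling, $\sqrt NE$ therefore has $k$ eigenvalues tending to one, and its other eigenvalues are $(1+o(1))/\alpha$. It follows that

$$\nu\to0,\qquad N\nu e_*\to0,\qquad N\nu f_*\to a^{-2}.$$

Since $F^2=f_*F$, formula (3) reads

$$W=-[E^2]+a_1[E]+\frac{\mu_2}{\sqrt\Delta}[F],$$

with $a_1=O(1/N)$ and $N\mu_2\to-a^{-2}$. The variable $[E]$ has variance $\nu\to0$. Also $N[E^2]\Rightarrow\Gamma_k-k+\mathcal N(0,a^{-4})$ and, independently, $[F]\Rightarrow\mathcal N(0,1)$. Theorem 1 now gives (20).
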